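\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\PA{{\widehat A}}
\def\PB{{\widehat B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\Bs{\mathbf{B}}
\let\tilde\widetilde

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
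\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Local Chen--Jiang decompositions]{Local Chen--Jiang decompositions for pluricanonical bundles of semi-log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chen--Jiang decomposition can fail for direct images of pluricanonical bundles of log canonical pairs on abelian varieties. We prove that it holds Zariski locally on the dual abelian variety, even for semi-log canonical pairs, and that globally it is replaced by a canonical finite resolution. The decomposition itself holds for all such pairs exactly when the abelian variety is simple.
\end{abstract}
\maketitle

\section{Introduction}
All pairs in this note are complex and projective, with effective rational boundary. Quotients of abelian varieties have connected fibers. Our starting point is the following theorem.

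\begin{theo}\label{klt}
Let $f\colon X\to A$ be a morphism from a klt pair $(X,\Delta)$ to an abelian variety, and let $D\sim_\Q m(K_X+\Delta)$ be Cartier.
\begin{itemize}
\item[(1)] If $m=1$, every $R^jf_*\cO_X(D)$ has a Chen--Jiang decomposition.
\item[(2)] If $m\geq2$, then $f_*\cO_X(D)\simeq\bigoplus_ip^*\cF_i\otimes Q_i$ for a single quotient $p\colon A\to B$, IT$^0$ sheaves $\cF_i$ on $B$, and torsion line bundles $Q_i$.
\end{itemize}
\end{theo}

\begin{rema}
\begin{itemize}
\item[(1)] This is the main theorem of Jiang \cite{J}. Meng \cite{M} obtained it independently and allows any rational $m>1$ in (2). The case of smooth varieties is due to \cite{CJ,PPS,LPS}.
\item[(2)] Jiang asked whether the theorem holds for log canonical pairs \cite[Question 3.4]{J}. For such pairs $f_*\cO_X(D)$ is GV \cite{PS}, and the jump loci of $h^0$ are unions of torsion translates of subtori \cite{Sh}. However, Benammar Ammar \cite{BA} found counterexamples for every integer $m\geq1$. On the positive side he exhibits, under extra hypotheses, a subsheaf which has a decomposition.
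\end{itemize}
\end{rema}

The purpose of this note is to find the form that Theorem \ref{klt} takes for log canonical, and more generally semi-log canonical (slc), pairs. One needs a separate quotient of $A$ for each \emph{stratum} of $(X,\Delta)$, by which we mean an irreducible component of $X$ or an slc center. Let $Z$ be a stratum not contained in the stable base locus $\Bs(D)$. We denote by
$$p_Z\colon A\to B_Z$$
the largest quotient such that, for $H$ very ample on $B_Z$ and some $k>0$, the divisor $kD-f^*p_Z^*H$ has a section not vanishing identically on $Z$. It exists by Lemma \ref{tori}. We describe it by means of an Iitaka fibration in Section \ref{app}; for a klt pair, $p_X$ is the quotient used in \cite{J}. We write $\widehat\cF$ for the Fourier--Mukai transform of a GV sheaf $\cF$. It is a sheaf on $\PA=\Pic^0(A)$ and it determines $\cF$.

\begin{theo}\label{main}
Let $f\colon X\to A$ be a morphism from an slc pair $(X,\Delta)$ to an abelian variety of dimension $g$. Let $D\sim_\Q m(K_X+\Delta)$ be Cartier, with $m\in\Q$.
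\begin{itemize}
\item[(1)] If $m=1$, every $R^jf_*\cO_X(D)$ has a filtration of length at most $\dim X+1$ whose quotients have Chen--Jiang decompositions.
\item[(2)] If $m>1$, put $\cF=f_*\cO_X(D)$.
\begin{itemize}
\item[(a)] $\cF$ has a finite filtration whose associated graded sheaf is
$$\bigoplus_{1\leq i\leq N}p_{Z_i}^*\cF_i\otimes Q_i,$$
where the $Z_i\not\subset\Bs(D)$ are strata, $\cF_i$ is IT$^0$ on $B_{Z_i}$, and $Q_i\in\PA$ is torsion.
\item[(b)] The induced filtration of $\widehat\cF$ splits Zariski locally on $\PA$. Thus, putting $Y_i=\PB_{Z_i}-Q_i\subset\PA$, we have locally
$$\widehat\cF\simeq\bigoplus_{1\leq i\leq N}\cO_{Y_i}^{\oplus\chi(\cF_i)},$$
and for all $j\geq0$ and $P\in\PA$,
$$h^j(A,\cF\otimes P)=\sum_{i\,:\,P\in Y_i}\binom{\codim Y_i}{j}\chi(\cF_i).$$
\item[(c)] There is a canonical exact sequence
$$0\to\cC_g\to\dots\to\cC_1\to\cC_0\to\cF\to0$$
in which each $\cC_l$ is a direct sum of the shape displayed in (a). It remains exact after applying any of the functors $H^j(A,-\otimes P)$.
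\end{itemize}
\end{itemize}
\end{theo}

The next statement shows that the local splitting cannot be improved to a global one, except on simple abelian varieties. It also tells exactly when Theorem \ref{klt}(2) holds with the quotient $p_X$.

\begin{theo}\label{global}
Keep the notation of Theorem \ref{main} and fix $m>1$.
\begin{itemize}
\item[(1)] If $A$ is simple, $\cF$ is the direct sum of an IT$^0$ sheaf and of torsion line bundles. If $A$ is not simple, there are a log smooth plt pair $(X,\Delta)$ on a $\mathbb P^1$-bundle over $A$ and a Cartier divisor $D\sim_\Q m(K_X+\Delta)$ such that no $f_*\cO_X(kD)$, $k\geq1$, has a Chen--Jiang decomposition.
\item[(2)] Assume that $X$ is irreducible and $\cF\neq0$. Then $\cF\simeq\bigoplus_ip_X^*\cF_i\otimes Q_i$, with IT$^0$ sheaves $\cF_i$ and torsion $Q_i$, if and only if $p_Z=p_X$ for every stratum $Z$ not contained in the base locus of $D$ over $A$. If $X$ is the only stratum dominating $f(X)$, this condition is also necessary for $\cF$ to have any Chen--Jiang decomposition.
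\end{itemize}
\end{theo}

\begin{rema}
\begin{itemize}
\item[(1)] Theorem \ref{main}(1) follows rather formally from \cite{FFS} and \cite{PPS}; the substance is in (2). For a klt pair the only stratum is $X$, the filtration in (2a) has one step, and we recover Theorem \ref{klt}(2). We use neither the singular Hermitian metrics needed in \cite{LPS,J,M} nor the minimal model program.
\item[(2)] The local decomposition fails for $m=1$, since Atiyah's unipotent bundle of rank two occurs \cite[Theorem A]{BA}. It also fails for higher direct images, for every $m$ (Example \ref{higher}).
\item[(3)] The relation between Chen--Jiang decompositions and the torsion filtration of $\widehat\cF$ is explained in \cite[Appendix]{CLP}. Pareschi \cite{P} studied the role of the reducedness of the supports in that filtration.
\end{itemize}
\end{rema}

\section{Preliminaries}
\subsection{Notations}
We write $\PA$ additively and keep the letter $P$ for pullbacks of $P\in\PA$. A \emph{torsion translate} is the translate of an abelian subvariety of $\PA$ by a torsion point. For a coherent sheaf $\cF$ on $A$, let $V^i(\cF)$ be the set of $P$ with $H^i(A,\cF\otimes P)\neq0$. The sheaf is \emph{GV}, \emph{M-regular} or \emph{IT$^0$} if for all $i>0$ this set has codimension $\geq i$, has codimension $>i$, or is empty, respectively. A \emph{Chen--Jiang decomposition} is an isomorphism $\cF\simeq\bigoplus_iq_i^*\cF_i\otimes Q_i$, where the $q_i$ are quotients of $A$, the $\cF_i$ are M-regular and the $Q_i$ are torsion.

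Let $\cP$ be the Poincar\'e bundle. The functor
$$\FM(\cF)=R\mathcal Hom\big(R\pr_{2*}(\pr_1^*\cF\otimes\cP),\cO_\PA\big)$$
is an anti-equivalence of derived categories. We use the following standard facts \cite{Mu,H,PP,Sc}.
\begin{itemize}
\item[(F1)] $\cF$ is GV if and only if $\FM(\cF)$ is a sheaf, denoted $\widehat\cF$. It is M-regular (resp.\ IT$^0$) if and only if $\widehat\cF$ is moreover torsion free (resp.\ locally free). For $\cM$ of finite length on $\PA$, consider the vector bundle $\cE_\cM=\pr_{1*}(\cP\otimes\pr_2^*\cM)$. Then
$$\Ext^j(\widehat\cF,\cM)=H^j(A,\cF\otimes\cE_\cM).$$
In particular the fiber of $\widehat\cF$ at $P$ is dual to $H^0(A,\cF\otimes P)$, and $\Supp\widehat\cF=V^0(\cF)$.
\item[(F2)] If $\cF'\subset\cF$ are GV, so is $\cF/\cF'$, and $0\to\widehat{\cF/\cF'}\to\widehat\cF\to\widehat{\cF'}\to0$ is exact.
\item[(F3)] Let $p\colon A\to B$ be a quotient and $Q\in\PA$. Then $\FM(Rp_*(\cF\otimes Q))$ is the derived restriction of $\FM(\cF)$ to $\PB+Q$. For a complex $\cH$ on $B$, $\FM(p^*\cH\otimes Q)$ is $\FM(\cH)$ placed on $\PB-Q$. Since $p$ is faithfully flat, a GV sheaf whose transform is a vector bundle on $\PB-Q$ therefore equals $p^*\cH\otimes Q$ for an IT$^0$ sheaf $\cH$.
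\item[(F4)] A GV sheaf tensored by an ample line bundle is IT$^0$. Conversely, $\cF$ is GV if there is an $l_0$ such that $H^i(A',\varphi^*\cF\otimes H^l)=0$ for all $i>0$, all $l\geq l_0$, all isogenies $\varphi\colon A'\to A$ and all very ample $H$ on $A'$. This is Hacon's criterion, as applied in \cite[\S5]{PS}.
\end{itemize}

We call a coherent sheaf on $\PA$ \emph{$e$-tame} if its associated subvarieties are torsion translates and every local section supported on a reduced closed subset $Y$ is killed by $\cI_Y^e$. This property passes to subsheaves, and the exponents add in extensions. By (F1) and (F3), the transform of a sheaf with a Chen--Jiang decomposition is $1$-tame.

\medskip
Our slc pairs \cite[Chapter 5]{K} have pure dimension $n$ and may be disconnected. A \emph{valuation} $v$ is a divisorial valuation of the function field of a component of $X$, or the trivial valuation of that field. Its log discrepancy $a(v)\geq0$ is computed on the normalization, with the conductor added to the boundary; it is $0$ for trivial $v$. The strata are the centers on $X$ of the valuations with $a(v)=0$, and there are finitely many of them. We put $v(\sigma)=\infty$ if $\sigma$ is zero on the component of $v$. A condition on $v(\sigma)$, for a local section $\sigma$, concerns only those $v$ whose center meets the domain of $\sigma$. To \emph{vanish on} a stratum always means to vanish identically on it.

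A \emph{$\Q$-section} of $M\in\Pic(X)\otimes\Q$ is a symbol $u=s^{1/k}$, where $s$ is a section of a line bundle of class $kM$. It may be zero on some or all components. Products and positive rational powers of $\Q$-sections have the obvious meaning. We put $v(u)=v(s)/k$ and $X_u=\{s\neq0\}$, and we let $\cZ(u)$ be the set of strata on which $s$ vanishes. Let $\cJ(u)\subset\cO_X$ be the ideal of local functions $\sigma$ satisfying
\begin{equation}\label{ineq}
v(\sigma)+a(v)\geq v(u)
\end{equation}
for all $v$. For normal $X$ this is the maximal non-lc ideal of \cite{FST}. Its sections vanish on the strata in $\cZ(u)$.

We use Bertini's theorem in the following form. Let $s$ be general in a space of sections with base ideal $\mathfrak b$, and let $h$ be general in a base point free system. Then
\begin{equation}\label{bertini}
v(s)+v(h)\leq v(\mathfrak b)+a(v)\quad\text{for all }v.
\end{equation}
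Indeed, on a log resolution of any component where $\mathfrak b\neq0$, the crepant boundary plus the two moving parts has simple normal crossing (snc) support and coefficients at most $1$.

\subsection{Some useful results}
Let $(W,E)$ be a projective reduced snc pair of pure dimension $n$, where $W$ may be reducible. Let $\iota\colon W\setminus E\to W$ be the inclusion, and let $W^{(q)}$ be the disjoint union of the strata of dimension $q$; it is smooth. We recall \cite[Theorem 1, (1.1.3), (2.2.6)]{FFS}.

\begin{theo}\label{FFS}
The mixed Hodge module $M=\iota_*\mathbf D\Q^H_{W\setminus E}[-n]$ has weights in $[-n,0]$ and satisfies $F_{-1}M=0$ and $F_0M=\omega_W(E)$. Its graded piece $\Gr_{-q}M$ of weight $-q$ has $F_0\Gr_{-q}M=\omega_{W^{(q)}}$. On mixed Hodge modules with $F_{-1}=0$, the functor $F_0$ is exact and $F_0H^jh_*=R^jh_*F_0$ for projective morphisms $h$.
\end{theo}

We also need the injectivity theorem of Esnault--Viehweg, Ambro and Fujino \cite{EV,A,F} with a unitary twist, for which we include the short proof.

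\begin{theo}\label{inj}
Let $P$ be a unitary flat line bundle on $W$. For all $i\geq0$ and $l\geq1$, the map
$$H^i(W,\omega_W(E)\otimes P)\to H^i(W,\omega_W(lE)\otimes P)$$
is injective. Hence so is the restriction to $H^i(W\setminus E,\omega_W\otimes P)$.
\end{theo}
\begin{proof}
Let $\mathbb L$ be the local system of $P^{-1}$. The inclusion $\iota_!\iota^{-1}\mathbb L\to P^{-1}(-E)$ of analytic sheaves factors through $P^{-1}(-lE)$. By Serre duality it is enough to see that this inclusion is surjective on cohomology.

Both sheaves have a Mayer--Vietoris resolution, with terms the restrictions of $\mathbb L$, resp.\ $P^{-1}$, to $W^{(n)},W^{(n-1)},\dots$ (see \cite[2.2]{FFS}). So the map is induced by the projection from the de Rham double complex of these manifolds to their Dolbeault double complex. The closed $\mathbb L$-valued forms of type $(0,*)$ form a subcomplex of the former. By Hodge theory on each $W^{(q)}$, this subcomplex maps quasi-isomorphically to the latter.
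\end{proof}

The local splitting will come from the following observation.

\begin{lemm}\label{split}
Let $0\to\cM'\to\cM\to\cM''\to0$ be an exact sequence on $\PA$ which remains exact on the fiber at every closed point. Assume that $\cM'$ and $\cM''$ are Zariski locally direct sums of structure sheaves of torsion translates. Then the sequence splits Zariski locally.
\end{lemm}
\begin{proof}
We work on a small affine open set. Let $\xi\in\Ext^1(\cO_{Y''},\cO_{Y'})$ be a component of the extension class, represented by $\theta\colon\cI_{Y''}\to\cO_{Y'}$. By assumption every map $\cM'\to\C_P$ extends to $\cM$. Hence for $P\in Y'\cap Y''$ the image of $\xi$ in $\Ext^1(\cO_{Y''},\C_P)=\Hom(\cI_{Y''},\C_P)$ is zero. The scheme $Y'\cap Y''$ is empty or a translate of an algebraic group, so it is reduced. Thus $\theta$ takes values in $J=\cI_{Y''}\cO_{Y'}$.

If $J=0$ we are done. Otherwise the identity $x\theta(y)=y\theta(x)$ shows that $\theta$ is multiplication by a rational function $r$ on $Y'$, with $rJ\subset J$. As $Y'$ is normal, $r$ is regular. So $\theta$ extends to $\cO_\PA$, and $\xi=0$.
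\end{proof}

\section{The proof of the main result}
Throughout, $(X,\Delta)$ is an slc pair of dimension $n$ and $f\colon X\to A$ is a morphism. Theorem \ref{main}(1) is the case of the next proposition in which $u$ vanishes nowhere, so that $\cJ(u)=\cO_X$.

\begin{prop}\label{canonical}
Let $L$ be a line bundle, let $u$ be a $\Q$-section of $L-(K_X+\Delta)$, and put $\cH=L\otimes\cJ(u)$. Then $\cH$ is coherent, and:
\begin{itemize}
\item[(1)] Each $R^jf_*\cH$ has a filtration of length at most $n+1$ whose quotients have Chen--Jiang decompositions. In particular $f_*\cH$ is GV and its transform is $(n+1)$-tame.
\item[(2)] The map $H^1(A,f_*\cH\otimes P)\to H^1(X_u,L\otimes P)$ is injective for all $P\in\PA$.
\end{itemize}
\end{prop}
\begin{proof}
We first construct a covering. Write $u=s^{1/k}$ with $k(K_X+\Delta)$ Cartier and $s$ a section of $L^k(-k(K_X+\Delta))$. Let $U\subset X_u\setminus\Supp\Delta$ be the open set where $X$ is smooth or has double normal crossings. Gluing two copies of the normalization of $U$ crosswise gives an \'etale double cover of $U$ which is snc \cite[5.23]{K}. Let $\tilde U$ be its fiber product with the cover of $k$-th roots of $s$. Then $\pi\colon\tilde U\to U$ is a torsor under $G=\mathbb Z/2\times\mu_k$, and the root is an isomorphism $t\colon\omega_{\tilde U}\to\pi^*L$ on which $G$ acts by a character.

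Choose a projective compactification of $\tilde U$ to which $\pi$ extends, blow up the boundary, and apply \cite[Theorem 1.2]{BVP}, which turns a pair into an snc pair without changing its snc locus. We obtain a reduced snc pair $(W,E)$ with $W\setminus E=\tilde U$ and a morphism $\pi\colon W\to X$. In the same way we may arrange that a given morphism $\tilde U\to\mathbb P^1$ extends to $W$.

A local section $\eta$ of $\omega_{\tilde U}$ extends to $\omega_W(E)$ if and only if $\ord_w\eta\geq-1$ for all divisorial valuations $w$ on the components of $W$. This condition does not depend on $W$, so $G$ acts on $\pi_*\omega_W(E)$. Let $\eta=\pi^*\sigma/t$, with $\sigma$ a local section of $L|_U$. Then $\eta^k=\pi^*(\sigma^k/s)$. If $w$ lies over $v$ with ramification index $e$, the Hurwitz formula gives
\begin{equation}\label{order}
\ord_w\eta+1=e\,\big(v(\sigma)+a(v)-v(u)\big).
\end{equation}
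We also note:
\begin{itemize}
\item[(R)] Let $x\notin U$ be a point of codimension one. A rational section $\sigma$ of $L$ which satisfies \eqref{ineq} for the valuations of the branches of $X$ at $x$ is regular at $x$.
\end{itemize}
Indeed, if $X$ is smooth at $x$, then $a(v)\leq 1$, and $v(u)>0$ or $a(v)<1$; hence $v(\sigma)>-1$. If $x$ is a node, then $a(v)=0<v(u)$ on both branches, so $\sigma$ lies in the conductor.

Extend sections of $L|_U$ by zero to the components on which $u=0$. Since $X$ is $S_2$, \eqref{order} and (R) show that $\sigma\mapsto\pi^*\sigma/t$ identifies $\cH$ with an eigensheaf of $\pi_*\omega_W(E)$. In particular $\cH$ is coherent.

(1) Let $M$ be as in Theorem \ref{FFS}. As $\pi_*M$ is a direct image from $\tilde U$, the group $G$ acts on $H^0\pi_*M$. On $F_0H^0\pi_*M=\pi_*\omega_W(E)$ this is the action above, since the two agree at the generic points. Hence $R^jf_*\cH$ is an eigensheaf of $F_0M'$, where $M'=H^jf_*H^0\pi_*M$, and it inherits the weight filtration of $M'$.

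By the weight spectral sequences and the semisimplicity of polarizable Hodge modules, $\Gr_{j-q}M'$ is a direct summand of $H^jf_*H^0\pi_*\Gr_{-q}M$. The latter is a direct summand of $H^j(f\pi)_*\Gr_{-q}M$ by the decomposition theorem. So the quotients of our filtration are direct summands of $R^j(f\pi)_*\omega_{W^{(q)}}$, for $0\leq q\leq n$. These sheaves have Chen--Jiang decompositions by \cite[Theorem A]{PPS}, and so do their summands by \cite[Proposition 3.6]{LPS}.

(2) By the Leray spectral sequence, $H^1(A,f_*\cH\otimes P)$ injects into $H^1(W,\omega_W(E)\otimes P)$. By Theorem \ref{inj} it injects further into $H^1(\tilde U,\omega_{\tilde U}\otimes P)$. The composite factors through $H^1(X_u,L\otimes P)$.
\end{proof}

From now on $D\sim_\Q m(K_X+\Delta)$ with $m>1$. We put
$$L=\cO_X(D),\qquad\cF=f_*L,\qquad c=1-\frac1m>0,$$
so that $L-(K_X+\Delta)\sim_\Q cL$. We shall compare two kinds of subsheaves of $\cF$. For a set $\cZ$ of strata, $\cF_\cZ$ consists of the sections vanishing on all members of $\cZ$. For a $\Q$-section $u$ of $L\otimes P$, where $P\in\PA$, we put
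$$\cF(u)=f_*(L\otimes\cJ(u^c))\subset\cF_{\cZ(u)}.$$
Choose $P_0\in\PA$ with $P_0=cP$ in $\PA\otimes\Q$, and apply Proposition \ref{canonical} to $L\otimes P_0$ and $u^c$. We see that $\cF(u)$ is GV and that its transform is the translate by $P_0$ of an $(n+1)$-tame sheaf. By part (2), whenever $\cF(u)\subset\cH\subset\cF$ and $P'\in\PA$, the map
\begin{equation}\label{lift}
H^0(A,\cH\otimes P')\to H^0\big(A,(\cH/\cF(u))\otimes P'\big)\quad\text{is surjective.}
\end{equation}

\begin{lemm}\label{adjoint}
For every set $\cZ$ of strata, there is a $\Q$-section $u$ of $L$ with $\cZ\subset\cZ(u)$ and $\cF_\cZ=\cF(u)=\cF_{\cZ(u)}$.
\end{lemm}
\begin{proof}
\emph{Step 1: $\cF_\cZ$ is GV.} We follow the method of \cite{PS}. Let $H$ be very ample on $A$, and let $l\geq0$ be minimal with $\cF_\cZ\otimes H^l$ globally generated. Take general sections $s$ of this sheaf and $h$ of $H$, and put $l'=\lceil cl\rceil$. By \eqref{bertini}, and because $s$ vanishes on $\cZ$,
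$$\cF_\cZ\otimes H^{l'}=f_*\big(L\otimes f^*H^{l'}\otimes\cJ(s^ch^{l'-cl})\big).$$
This is GV by Proposition \ref{canonical}, so $\cF_\cZ\otimes H^{l''}$ is IT$^0$ for $l''>l'$. Castelnuovo--Mumford regularity gives $l\leq l'+g+1<cl+g+2$. Hence $l'\leq l<m(g+2)$. The same bound holds after base change by any isogeny, and (F4) applies.

\emph{Step 2: the associated subvarieties of $\widehat{\cF_\cZ}$ are torsion translates.} This is a variant of the argument for jump loci in \cite{Sh}. Let $P$ be a point of such a subvariety $Y$, and let $s$ be a general section of $\cF_\cZ\otimes P$. Then $\cF(s)\subset\cF_\cZ$, and by \eqref{bertini} the two sheaves have the same sections after twisting by $P$. By \eqref{lift}, $P\notin V^0(\cF_\cZ/\cF(s))$, so their transforms agree near $P$. Therefore $Y=P_0+Q+T$, with $P_0$ as above, $Q$ torsion and $T$ an abelian subvariety. As $P\in Y$, we get $(1-c)P=0$ in $(\PA/T)\otimes\Q$. Thus $Y=P+T$ is a torsion translate.

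\emph{Step 3.} As in \cite{LPS}, let $\cF'\subset\cF_\cZ$ be the sum of the images of $H^0(A,\cF_\cZ\otimes Q)\otimes Q^{-1}$ over all torsion $Q$. Finitely many $Q$ suffice, so $\varphi^*\cF'$ is globally generated for some isogeny $\varphi\colon A'\to A$, say of degree $d$. View a general section of it as a section of the pullback of $L$ to $X\times_AA'$, and let $u$ be the $d$-th root of its norm. This $\Q$-section of $L$ vanishes on $\cZ$. Averaging \eqref{bertini} over the Galois conjugates gives $v(u)\leq v(\sigma)+a(v)$ for all local sections $\sigma$ of $\cF'$. Hence $\cF'\subset\cF(u)\subset\cF_{\cZ(u)}\subset\cF_\cZ$.

We conclude as in \cite[Lemma 3.2]{J}, with \eqref{lift} in place of a vanishing theorem. By \eqref{lift}, $V^0(\cF_\cZ/\cF(u))$ contains no torsion point. It is the support of a subsheaf of $\widehat{\cF_\cZ}$, so it is empty by Step 2. By (F1), $\cF(u)=\cF_\cZ$.
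\end{proof}

Thus every $\widehat{\cF_\cZ}$ is $(n+1)$-tame, and \eqref{lift} holds with $\cF_\cZ$ in place of $\cF(u)$. We need more freedom in the choice of $u$. As in \cite[Proposition 3.4]{M}, it comes from passing to a multiple of $D$.

\begin{lemm}\label{perturb}
There is a $\Q$-section $u_0$ of $L$ such that $\cF=\cF_{\cZ(u_0)}$ and, for every $\Q$-section $u$ of $L$,
$$\cF_{\cZ(u)}=\cF(u_0^{1-\epsilon}u^\epsilon)\quad\text{for rational }0<\epsilon\ll1.$$
\end{lemm}
\begin{proof}
Apply Lemma \ref{adjoint} to $2D$ and the empty set, and let $u_0$ be the square root of the resulting $\Q$-section. Put $c'=1-\frac1{2m}>c$. For a local section $\sigma$ of $\cF$, the inequality satisfied by $\sigma^2$ implies
$$c'v(u_0)\leq v(\sigma)+a(v).$$
In particular $\cF=\cF_{\cZ(u_0)}$.

Let $\mathfrak a$ be the ideal of the union of the strata in $\cZ(u)$. We claim that there is a constant $C$ with $v(u)\leq C(v(\mathfrak a)+a(v))$ for all $v$. We may ignore the components on which $u=0$. Take a log resolution of the normalized pair, of $u$ and of $\mathfrak a$. An snc divisor with coefficients at most $1$ is sub-log canonical, so it suffices to treat the finitely many components of the resulting snc divisor. If $v(\mathfrak a)+a(v)=0$ for one of them, its center is a stratum outside $\cZ(u)$, and so $v(u)=0$. This proves the claim.

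For a local section $\sigma$ of $\cF_{\cZ(u)}$ and small $\epsilon$, we now have
$$c\,v(u_0^{1-\epsilon}u^\epsilon)\leq(c/c'+\epsilon C)\big(v(\sigma)+a(v)\big)\leq v(\sigma)+a(v).$$
This gives one inclusion, and the other is clear.
\end{proof}

\begin{lemm}\label{sum}
Let $\cZ_1=\cZ(u_1)$ and $\cZ_2=\cZ(u_2)$ for $\Q$-sections $u_1,u_2$ of $L$. Then $\cZ_1\cap\cZ_2$ is of the same form, and for all $P\in\PA$,
$$H^0(A,\cF_{\cZ_1\cap\cZ_2}\otimes P)=H^0(A,\cF_{\cZ_1}\otimes P)+H^0(A,\cF_{\cZ_2}\otimes P).$$
\end{lemm}
\begin{proof}
Write $u_i=s_i^{1/k}$ with $s_i\in H^0(X,L^k)$. A general linear combination $s_3$ of $s_1$ and $s_2$ has $\cZ(s_3)=\cZ_1\cap\cZ_2$. Replacing $u_i$ by $(u_0u_i)^{1/2}$ changes none of the three sheaves, so we may assume that $X_{s_i}\subset X_{u_0}$. Fix a small $\epsilon$ and put
$$u=\big(u_0^{1-\epsilon}(u_1u_2)^{\epsilon/2}\big)^c.$$
Below, \eqref{ineq} refers to this $u$. Construct $U$, $W$ and $t$ for $u$ as in Proposition \ref{canonical}, in such a way that $s_1/s_2$ extends to a morphism $\psi\colon W\to\mathbb P^1$.

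Let $\sigma$ be a section of $\cF_{\cZ_1\cap\cZ_2}\otimes P$. Since $v(s_3)\geq\min\{v(s_1),v(s_2)\}$, Lemma \ref{perturb} for $s_3^{1/k}$ shows that $\sigma$ satisfies \eqref{ineq} whenever $v(s_1)=v(s_2)$. View $\eta=\pi^*\sigma/t$ as a section of $\omega_W(lE)\otimes P$ for some large $l$. By \eqref{order}, its class modulo $\omega_W(E)\otimes P$ is supported on the disjoint union of $\psi^{-1}(0)$ and $\psi^{-1}(\infty)$. By Theorem \ref{inj}, the part over $\infty$ is the class of a global section $\eta_1$. Put $\eta_2=\eta-\eta_1$. Then $\ord_w\eta_1\geq-1$ if $w(\psi)\geq0$, and $\ord_w\eta_2\geq-1$ if $w(\psi)\leq0$.

These conditions are $G$-invariant. Averaging $t\eta_i$ over $G$, we get a decomposition $\sigma=\sigma_1+\sigma_2$ on $U$. On the components of $X$ belonging to $\cZ_1$ put $(\sigma_1,\sigma_2)=(0,\sigma)$, and on those belonging to $\cZ_2$ put $(\sigma_1,\sigma_2)=(\sigma,0)$. This is consistent, because $\sigma$ vanishes on $\cZ_1\cap\cZ_2$. For every $v$ we now know that
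$$\sigma_1\text{ satisfies \eqref{ineq} if }v(s_1)\geq v(s_2),\qquad\sigma_2\text{ satisfies \eqref{ineq} if }v(s_2)\geq v(s_1).$$

Suppose that $a(v)=0$ and that the center of $v$ belongs to $\cZ_1$. We claim that $v(\sigma_1)>0$. If $v(s_1)\geq v(s_2)$, this follows from \eqref{ineq}. Otherwise the center also belongs to $\cZ_2$, so $v(\sigma)>0$, while $v(\sigma_2)>0$ by \eqref{ineq}. The claim follows, and the symmetric claim holds for $\sigma_2$.

It remains to see that the $\sigma_i$ are regular. As their sum is regular, it suffices that one of them is regular at each point $x\notin U$ of codimension one. At a smooth point this follows from (R). A node outside $U$ is the generic point of a stratum in some $\cZ_i$, and then $\sigma_i$ lies in the conductor by the claim.
\end{proof}

For a stratum $Z$, let $\cG_{Z,k}$ be the image of $f_*L^k\to f_*(L^k|_Z)$. By Lemma \ref{adjoint} for $kD$, it is GV and its transform is $(n+1)$-tame. By \eqref{lift}, $V^0(\cG_{Z,k})$ is the set of $P$ for which $L^k\otimes P$ has a section on $X$ that does not vanish on $Z$.

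\begin{lemm}\label{tori}
\begin{itemize}
\item[(1)] If $Z\subset\Bs(D)$, then $\cG_{Z,k}=0$ for all $k$. Otherwise there is an abelian subvariety $T_Z\subset\PA$, contained in $V^0(\cG_{Z,k})$ for some $k$, such that every $V^0(\cG_{Z,k})$ lies in finitely many torsion translates of $T_Z$.
\item[(2)] Let $p\colon A\to B$ be a quotient, $T=\PB$, and $H$ very ample on $B$. Some $L^k\otimes(pf)^*H^{-1}$ has a section not vanishing on $Z$ if and only if $Z\not\subset\Bs(D)$ and $T\subset T_Z$. In particular $B_Z$ exists and $\PB_Z=T_Z$.
\item[(3)] Let $\cZ_T$ be the set of strata which fail the condition in (2). Then $\cZ_T=\cZ(u_T)$ for a $\Q$-section $u_T$ of $L$. For every $\cZ\supset\cZ_T$, the function $P\mapsto h^0(A,\cF_\cZ\otimes P)$ is constant on each coset of $T$.
\end{itemize}
\end{lemm}
\begin{proof}
(1) The sets $\Lambda_k=V^0(\cG_{Z,k})$ are finite unions of torsion translates, and $\Lambda_k+\Lambda_{k'}\subset\Lambda_{k+k'}$. Suppose that they are not all empty. Among all their components choose one, $Q+T_Z$, of largest dimension. Adding it to any other component shows that the latter lies in a translate of $T_Z$. A multiple of $Q+T_Z$ equals $T_Z$. So $0\in T_Z\subset\Lambda_k$ for some $k$, and $Z\not\subset\Bs(D)$.

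(2) Given such a section, multiply it by general sections of the globally generated bundles $H\otimes P$, $P\in T$. We get $T\subset\Lambda_k$, and hence $T\subset T_Z$.

Conversely, let $T\subset\Lambda_k$. By generic base change and Serre's theorem, for $M$ sufficiently ample on $T$ the line bundle $(L^k\boxtimes M)\otimes\cP$ on $X\times T$ has a section which is nonzero on $Z\times T$. Pushing it forward to $X$ gives a map $(pf)^*\cE\to L^k$ which is nonzero on $Z$. Here $\cE$ is the dual of the vector bundle $\pr_{1*}(\cP\otimes\pr_2^*M)$ on $B$. It is ample, since an isogeny pulls it back to a sum of copies of $M$ \cite[Proposition 3.11]{Mu}. Thus $S^j\cE\otimes H^{-1}$ is globally generated for large $j$, and we obtain the required section of $L^{kj}\otimes(pf)^*H^{-1}$.

(3) If the condition in (2) holds for $k$, it holds for all multiples of $k$. For divisible $k$, let $u_T^k$ be the product of a general section of $L^k\otimes(pf)^*H^{-1}$ and a general section of $H$. Then $\cZ(u_T)=\cZ_T$, and $pf$ maps $X_{u_T}$ into an affine open set $B^\circ\subset B$.

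Given $\cZ\supset\cZ_T$, take $u$ as in Lemma \ref{adjoint} and apply Lemma \ref{perturb} to $(uu_T)^{1/2}$. We get $\cF_\cZ=\cF(u')$ with $X_{u'}\subset X_{u_T}$. For every $P\in\PA$, the composite
$$H^1\big(B,p_*(\cF_\cZ\otimes P)\big)\to H^1(A,\cF_\cZ\otimes P)\to H^1(X_{u'},L\otimes P)$$
is injective by Proposition \ref{canonical}(2). It factors through the cohomology of $B^\circ$, so the first group is zero. By cohomology and base change, $h^0(B,p_*(\cF_\cZ\otimes P)\otimes P')$ is independent of $P'\in T$.
\end{proof}

The last lemma excludes unipotent phenomena. The idea is that a nilpotent direction for $D$ would produce nilpotents of order at least $k$ for $kD$, whereas the exponent $n+1$ does not depend on $k$.

\begin{lemm}\label{reduced}
Let $Z\not\subset\Bs(D)$ be a stratum. Then $\widehat{\cG_{Z,1}}$ is killed by the ideal of a reduced finite union of torsion translates of $T_Z$.
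\end{lemm}
\begin{proof}
Let $x$ be a linear form on the Lie algebra of $\PA$ which vanishes on that of $T_Z$. Through the exponential map it defines an element $x_P$ of the completed local ring at each $P\in\PA$. As $x$ varies, these elements generate the ideal of $P+T_Z$. By Lemma \ref{tori}(1), it suffices to show that $x_P$ kills the completed stalk of $\widehat{\cG_{Z,1}}$.

Suppose it does not. Then $x_P\cM\neq0$ for some finite length quotient $\cM$ of this stalk. By (F1) the quotient map is a section $\tau$ of $\cG_{Z,1}\otimes\cE_\cM$ with $x_P\tau\neq0$. Let $e\geq1$ be maximal with $x_P^e\tau\neq0$.

Let $\cM_k$ be the pushforward of $\cM^{\boxtimes k}$ under the addition map $\PA^k\to\PA$. It is supported at $kP$, and $\cE_{\cM_k}=\cE_\cM^{\otimes k}$. Since $x$ is linear, $x_{kP}$ acts on this bundle as the sum of the actions of $x_P$ on the $k$ factors. Multiplication of sections gives a section $\tau^k$ of $\cG_{Z,k}\otimes\cE_{\cM_k}$, and
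$$x_{kP}^{ke}\,\tau^k=\frac{(ke)!}{(e!)^k}\,(x_P^e\tau)^k.$$
The right side is nonzero, being a tensor power of a nonzero section of a vector bundle on the integral variety $Z$.

On the other hand, $\widehat{\cG_{Z,k}}$ is $(n+1)$-tame, and near $kP$ its support lies in $kP+T_Z$. So $x_{kP}^{n+1}$ kills $\Hom(\widehat{\cG_{Z,k}},\cM_k)$, which contains $\tau^k$. This is a contradiction for $k>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
(a) List the distinct subvarieties $T_Z$ as $T_1,\dots,T_r$, in order of non-increasing dimension. Let $\cZ_0$ be the set of all strata, and put
$$\cZ_i=\cZ_{i-1}\cap\cZ_{T_i},\qquad\cF^i=\cF_{\cZ_i},\qquad\cN_i=\cF^i/\cF^{i-1}.$$
Each $\cZ_i$ is of the form $\cZ(u)$, by Lemmas \ref{sum} and \ref{tori}(3). We have $\cF^0=0$, and $\cF^r=\cF$ by Lemma \ref{tori}(1). All these sheaves are GV.

By our ordering, $\cZ_{i-1}\setminus\cZ_i$ consists of the strata with $T_Z=T_i$. Hence $\cN_i$ embeds in the direct sum of the corresponding $\cG_{Z,1}$. By (F2) and Lemma \ref{reduced}, $\widehat{\cN_i}$ is a sheaf on a reduced disjoint union of torsion translates of $T_i$. By \eqref{lift} and Lemma \ref{sum},
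$$h^0(A,\cN_i\otimes P)=h^0(A,\cF_{\cZ_{T_i}}\otimes P)-h^0(A,\cF_{\cZ_{T_i}\cup\cZ_{i-1}}\otimes P).$$
By Lemma \ref{tori}(3) this number is constant on each translate. So $\widehat{\cN_i}$ is a vector bundle on each translate, and (a) follows from (F3).

(b) The sequences
$$0\to\widehat{\cN_i}\to\widehat{\cF^i}\to\widehat{\cF^{i-1}}\to0$$
remain exact on all fibers, by (F1) and \eqref{lift}. By induction on $i$ and Lemma \ref{split}, they split locally. The formula for $h^j$ follows from (F1), since $\Ext^j(\cO_Y,\C_P)$ has dimension $\binom{\codim Y}{j}$ for $P\in Y$.

(c) Let $\Sigma$ be the set of associated subvarieties of $\widehat\cF$. For a chain $\gamma=(S_0\subsetneq\dots\subsetneq S_l)$ in $\Sigma$, put
$$\cM_\gamma=\big((\widehat\cF|_{S_l})/\text{torsion}\big)\big|_{S_0},$$
and put $\cM_\emptyset=\widehat\cF$. A local summand $\cO_Y$ of $\widehat\cF$ contributes $\cO_{S_0}$ to $\cM_\gamma$ if $S_l\subset Y$, and contributes $0$ otherwise. So $\cM_\gamma$ is a vector bundle on $S_0$, and for $\gamma\subset\gamma'$ the surjection $\widehat\cF\to\cM_{\gamma'}$ factors through $\cM_\gamma$. Alternating sums of these maps give a complex
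\begin{equation}\label{bar}
0\to\widehat\cF\to\cM^0\to\dots\to\cM^g\to0,\qquad\cM^l=\bigoplus_{|\gamma|=l+1}\cM_\gamma.
\end{equation}
Locally it is the direct sum of the contributions of the summands $\cO_Y$. In the contribution of $\cO_Y$, pair each chain not containing $Y$ with the chain obtained by appending $Y$. The two terms are equal, so this contribution is the cone of an isomorphism. Hence \eqref{bar} is locally contractible.

We check that $\cM_\gamma$ is the transform of a sheaf. By (b), it is a successive extension of restrictions to $S_0$ of the transforms of those $p_{Z_i}^*\cF_i\otimes Q_i$ with $S_l\subset Y_i$. Let $B'$ be the quotient of $A$ such that $S_0$ is a translate of $\widehat{B'}$. By (F3) each of these restrictions, viewed on $\widehat{B'}$, is the transform of a complex $Rq_*(\cF_i\otimes Q)$, where $q\colon B_{Z_i}\to B'$. This complex lies in degrees $\geq0$. It also lies in degrees $\leq0$, being the inverse transform of a vector bundle. So it is a sheaf. By (F3) again, $\cM^l=\widehat{\cC_l}$ for a sheaf $\cC_l$ of the required shape.

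Let $\mathcal K_l$ be the inverse transform of the kernel of $\cM^l\to\cM^{l+1}$. We have triangles $\mathcal K_{l+1}\to\cC_l\to\mathcal K_l$, with $\mathcal K_0=\cF$ and $\mathcal K_{g+1}=0$. Ascending induction puts $\mathcal K_l$ in degrees $\geq0$, and descending induction puts it in degrees $\leq0$. So the triangles are short exact sequences of sheaves, and they give the resolution. Finally, applying $H^j(A,-\otimes P)$ to it amounts to applying $\Ext^j(-,\C_P)$ to \eqref{bar}, which is contractible near $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
If $\cF$ has a Chen--Jiang decomposition, $\widehat\cF$ is a direct sum of sheaves of pure dimension. Hence, for each $d$, the largest subsheaf of $\widehat\cF$ of dimension $<d$ is a direct summand. We use this remark in both parts.

(1) If $A$ is simple, each $T_Z$ is $\PA$ or $0$. So $\cF$ has an IT$^0$ subsheaf $\cF'$ whose quotient is a direct sum of torsion line bundles $Q_i$. The extension splits, as $H^1(A,\cF'\otimes Q_i^{-1})=0$.

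If $A$ is not simple, choose quotients $p\colon A\to B$ and $q\colon A\to B'$ of positive dimension such that $(p,q)$ is an isogeny. Let $H$ and $H'$ be ample on $B$ and $B'$. Since $H^1(A,q^*H')\neq0$, there is a non-split extension
$$0\to q^*H'\to\cE\xrightarrow{\ \lambda\ }\cO_A\to0.$$
Let $f\colon X=\mathbb P(\cE)\to A$, let $\xi$ be the tautological divisor, which is nef, and let $S$ be the section given by $\lambda$. Then $S\sim\xi-f^*q^*H'$, $K_X+S\sim-\xi$ and $\xi|_S\sim0$. Put
$$D=\xi+f^*p^*H,\qquad M=m\xi+D.$$
The divisor $M$ is nef. It is big, because $M-mS$ is ample. As $M-(m+1)S$ is the pullback of an ample $\Q$-divisor on $A$, we have $\Bs(M)\subset S$. Moreover $M|_S$ is semiample, and $H^1(X,\cO_X(lM-S))=0$ for divisible $l$ by Kawamata--Viehweg vanishing. So $M$ is semiample. For a general $\Delta'\sim_\Q M/m$ with small coefficients, the pair $(X,S+\Delta')$ is log smooth and plt, and $m(K_X+S+\Delta')\sim_\Q D$.

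Now $f_*\cO_X(kD)=S^k\cE\otimes p^*H^k$ surjects onto $p^*H^k$, and the kernel is filtered by ample line bundles. So $\widehat{p^*H^k}$ is the torsion subsheaf of the transform. A Chen--Jiang decomposition would therefore split $S^k\lambda\colon S^k\cE\to\cO_A$. Contracting the splitting section with $\lambda^{k-1}$ would then split $\lambda$, a contradiction.

(2) Since $X$ is irreducible, $T_Z\subset T_X$ for all $Z$, and so $T_1=T_X$. The condition on the strata says that $\cF^1=\cF$, and then $\cF=\cN_1$ has the stated form. In general $\widehat{\cF/\cF^1}$ is the largest subsheaf of $\widehat\cF$ of dimension $<\dim T_X$. It is zero if $\cF$ has the stated form, which proves the converse.

If $\cF$ has any Chen--Jiang decomposition, then $\cF/\cF^1$ is a direct summand of $\cF$. It is supported on the images of the strata $Z\neq X$, while $\cF$ is torsion free on $f(X)$. If none of these strata dominates $f(X)$, it follows that $\cF^1=\cF$.
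\end{proof}

\begin{exam}\label{higher}
Let $C$ be an elliptic curve, let $S=C\times C$, let $\tau(x,y)=(x+y,y)$, and let $H$ be ample on $S$. Glue the two disjoint sections of $\bar X=\mathbb P_S(H\oplus\tau^*H)$ by $\tau$. The ample bundle $\cO_{\bar X}(1)$ descends and $\tau$ preserves the volume form. So we obtain a projective normal crossing threefold $X$ with $K_X\sim0$. The coordinate $y$ defines $f\colon X\to C$, and we may take $D=0$ for any $m$.

Consider the sequence $0\to\cO_X\to\cO_{\bar X}\to\cO_S\to0$. Since $\tau$ acts by translations on the fibers of $y$, it shows that $R^1f_*\cO_X$ is an extension of $\cO_C$ by $\cO_C$. Since the invariants of $\tau$ in $H^1(S,\cO_S)$ form a line, it gives $h^1(X,\cO_X)=2$. Hence $h^0(C,R^1f_*\cO_X)=1$, and the extension does not split. Its transform is the structure sheaf of a non-reduced point.
\end{exam}

Theorem \ref{global} leaves one case open.
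\begin{qu}
Suppose that $A$ is not simple and that some stratum $Z\neq X$ dominates $f(X)$. Is there a geometric criterion for the filtration in Theorem \ref{main}(2a) to split globally?
\end{qu}

\section{A geometric application}\label{app}
Let $m>1$ and let $Z\not\subset\Bs(D)$ be a stratum. The ratios $(s/s')|_Z$, where $s,s'\in H^0(X,L^k)$ for some $k$ and $s'|_Z\neq0$, form a subfield $\K$ of $\C(Z)$. Its algebraic closure in $\C(Z)$ defines a fibration on a smooth model of $Z$, which we call the \emph{restricted Iitaka fibration}. It is the usual Iitaka fibration of $D$ when $Z=X$ is normal.

\begin{prop}
Let $(X,\Delta)$, $f$ and $D$ be as in Theorem \ref{main}(2).
\begin{itemize}
\item[(1)] For each stratum $Z\not\subset\Bs(D)$, a general fiber of the restricted Iitaka fibration of $Z$ is mapped by $f$ onto a translate of $\ker p_Z$.
\item[(2)] Let $X_d\to X$ be the \'etale cover induced by multiplication by $d$ on $A$. There is an integer $d_0$ such that, for each $k\geq1$, the function $d\mapsto h^0(X_d,\cO_{X_d}(kD))$ on the positive multiples of $d_0$ is a polynomial. Its coefficients are non-negative integers, and only the monomials $d^{2\dim B_Z}$ occur.
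\end{itemize}
\end{prop}
\begin{proof}
(1) Write $p=p_Z$ and $T=T_Z$; they do not change when $D$ is replaced by a multiple. Let $\cH_k$ be the image of $(f_*L^k)_{\cZ_T}$ in $\cG_{Z,k}$, that is, its quotient by $(f_*L^k)_{\cZ_T\cup\{Z\}}$. By \eqref{lift} and Lemmas \ref{tori}(3) and \ref{reduced} for $kD$, the sheaf $\widehat{\cH_k}$ is a vector bundle on finitely many torsion translates of $T$. So $\cH_k$ is a direct sum of torsion twists of pullbacks under $p$. In particular $p^*p_*\cH_k\to\cH_k$ is injective. For divisible $k$ the support of $\cH_k$ is $f(Z)$, which is therefore invariant under $\ker p$.

Let $\K_B\subset\K_A$ be the function fields of $pf(Z)$ and $f(Z)$. By Lemma \ref{tori}(2), $\K_B\subset\K$, so a general fiber maps into a translate of $\ker p$. Any finitely many elements of $\K$ can be written as $s_i/s_0$ with the $s_i$ global sections of one $\cH_k$: take a common denominator and multiply by a power of $u_T$. If they are linearly independent over $\K_B$, the injectivity above shows that they are linearly independent over $\K_A$. So $\K$ and $\K_A$ are linearly disjoint over $\K_B$. Hence $\K\K_A$ has transcendence degree $\dim\ker p$ over $\K$. This degree is the dimension of the image of a general fiber.

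(2) Keep $Z$ fixed, and let $\Phi$ be the geometric generic fiber of its restricted Iitaka fibration. Fix $s_0\in H^0(X,L^{k_0})$ not vanishing on $Z$. Let $Q\in V^0(\cG_{Z,k})$ be a torsion point, and let $s$ be a section of $L^k\otimes Q$ not vanishing on $Z$. Then $(s^{k_0}/s_0^k)|_Z$ is a rational section of $Q^{k_0}$, some power of which lies in $\K$. So $Q^{k_0}$ is trivial on $\Phi$.

By (1), the pullback map $\Pic^0(\ker p_Z)\to\Pic(\Phi)$ has finite kernel. Hence $Q$ lies in one of finitely many cosets of $T_Z$, independently of $k$. The subvarieties $Y_i$ of Theorem \ref{main}(2b), for all multiples of $D$, thus belong to a finite list. Choose $d_0$ so that each of them contains a $d_0$-torsion point. If $d_0$ divides $d$, then $Y_i$ contains exactly $d^{2\dim Y_i}$ points of $\PA[d]$, and Theorem \ref{main}(2b) for $kD$ gives
\[
h^0(X_d,\cO_{X_d}(kD))=\sum_{P\in\PA[d]}h^0(A,f_*L^k\otimes P)=\sum_i\chi(\cF_i)\,d^{2\dim Y_i}.\qedhere
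\]
\end{proof}

\end{document}
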